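\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmmain}{Theorem 4.1}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathcal M}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{A short proof of H\"older and Lipschitz regularity for generalized
$p$-harmonious functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax\footnotetext{\emph{Keywords:} $p$-harmonious functions,
nonlinear mean values, annular decay, doubling of variables.}}

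\begin{abstract}
Let $\Omega$ be a domain in a geodesic metric measure space with
$\delta$-annular decay, and attach to every $x\in\Omega$ a closed ball
$B_x\subset\Omega$ centered at $x$. Arroyo and Llorente gave conditions on
$\alpha$ and on the radii under which the continuous solutions of
\[
u(x)=\frac{\alpha}{2}\Big(\sup_{B_x}u+\inf_{B_x}u\Big)
+(1-\alpha)\fint_{B_x}u\,d\mu
\]
are locally $\delta$-H\"older continuous. We give a short, self-contained proof
of their theorem, for the whole range of parameters and with the same exponent.
If $E$ is the largest amount by which $u$ violates an explicit weighted H\"older
inequality, a single use of the equation gives $E\le|\alpha|E$, so $E=0$.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a simple proof of the regularity theorem of
Arroyo and Llorente \cite{AL18} for nonlinear mean value properties in metric
measure spaces. We begin by recalling where these properties come from.

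By a theorem of Volterra and Kellogg, a continuous function on the closure of a
bounded domain $\Omega\subset\R^n$ is harmonic as soon as its value at each
$x\in\Omega$ equals its average over just one ball $B_x\subset\Omega$ centered
at $x$ (see the survey \cite{NV}). For the $p$-laplacian, the role of the
average is taken by a combination of the average and the midrange, which leads
to the equation
\begin{equation}\label{mvp}
u(x)=\frac{\alpha}{2}\Big(\sup_{B_x}u+\inf_{B_x}u\Big)
+(1-\alpha)\fint_{B_x}u\,d\mu,
\end{equation}
with $\alpha=(p-2)/(p+n)$ and $\mu$ the Lebesgue measure. For $\alpha=1$ its
solutions are the \emph{harmonious} functions of Le Gruyer and Archer \cite{LA}.
For $0\le\alpha<1$ and balls of constant radius they are the
\emph{$p$-harmonious} functions of Manfredi, Parviainen and Rossi \cite{MPR},
which are values of tug-of-war games like those of \cite{PSSW,PS}.

When the radius is constant, Lipschitz and H\"older estimates, up to an error
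depending on the radius, were proved in \cite{LPS} and \cite{LP}. When the
radius varies, the Dirichlet problem for \eqref{mvp} in euclidean domains was
treated in \cite{AL16,AL20}. Equation \eqref{mvp} also makes sense in a metric
measure space. There, Adamowicz, Gaczkowski and G\'orka \cite[Theorem 4.2]{AGG}
showed that $\delta$-annular decay yields local $\delta$-H\"older continuity for
locally bounded functions having the linear mean value property on all balls.
The main theorem of \cite{AL18}, Theorem A below, reaches the same conclusion
for \eqref{mvp}.

The proof in \cite{AL18}, the only one we know of, develops the scheme of
\cite[Section 2]{AL16}. It estimates symmetric differences of balls, exhausts
$\Omega$ by compact sets adapted to the radii, follows the concave moduli of
continuity of the iterates of the operator from each set to the next, passes to
the limit and sums a series. This also gives equicontinuity of the iterates,
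which matters for existence and which we do not address.

For the regularity of a solution all these steps can be avoided. We write down
the desired inequality, with a weight that blows up at $\partial\Omega$, and
consider the least constant $E\ge0$ that must be added to its right-hand side to
make it true. Unlike a H\"older seminorm, $E$ is finite for every bounded
function. An additive constant passes unchanged through the midrange, and it
does not enter the estimate for the average at all. The equation therefore gives
$E\le|\alpha|E$.

The ingredients have precedents. Estimating the supremum of $u(x)-u(y)$ minus a
comparison function is the doubling of variables of Ishii and Lions \cite{IL},
which Luiro and Parviainen \cite{LP} used for equations such as \eqref{mvp} with
constant radius in $\R^n$. The couplings and Taylor expansions of \cite{LP} are
not needed here, because our constants may depend on the size of the radii.
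Weighting by the distance to the boundary is familiar from the interior Schauder
estimates \cite[Chapter 6]{GT}. The two elementary lemmas of
Section~\ref{sec:basic} are variants of estimates in \cite{AL16,AL18,LA}, and we
prove both in full.

\section{Definitions and main results}

\subsection{Annular decay and radius functions}

Throughout, $(\X,d)$ is a \emph{geodesic} metric space: any two points $x,y$ are
joined by a curve of length $d(x,y)$. It carries a Borel measure $\mu$ that
gives every ball positive and finite measure. Open and closed balls are written
$B(x,r)$ and $\overline B(x,r)$. The space is \emph{proper} if its closed balls
are compact.

\begin{defn}[\cite{Bu,CM}]
Let $0<\delta\le1$. The space $(\X,d,\mu)$ has \emph{$\delta$-annular decay} if,
for some $D_\delta\ge1$,
\begin{equation}\label{AD}
\frac{\mu\big(B(x,R)\setminus B(x,r)\big)}{\mu(B(x,R))}
\le D_\delta\Big(\frac{R-r}{R}\Big)^{\delta}
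\qquad(x\in\X,\ 0<r\le R).
\end{equation}
\end{defn}

We fix an open set $\Omega\subset\X$ with nonempty boundary and put
$\sigma(x)=\dist(x,\partial\Omega)$. We also fix a \emph{radius function}
$\varrho$ satisfying
\begin{gather}
|\varrho(x)-\varrho(y)|\le L\,d(x,y),\label{lip}\\
\lambda\,\sigma(x)^\beta\le\varrho(x)\le\varepsilon\,\sigma(x)\label{size}
\end{gather}
for all $x,y\in\Omega$, where $L\ge1$, $\beta\ge1$, $\lambda>0$ and
$0<\varepsilon<1$. Let $B_x=\overline B(x,\varrho(x))$. A curve from $x$ to a
point outside $\Omega$ meets $\partial\Omega$, so it is longer than
$\varrho(x)$. Hence $B_x\subset\Omega$. For a bounded Borel function $u$ on
$\Omega$ and $\alpha\in\R$, set
\[
\M u(x)=\fint_{B_x}u\,d\mu,\qquad
\S u(x)=\frac12\Big(\sup_{B_x}u+\inf_{B_x}u\Big),
\]
and $\T_\alpha u=\alpha\,\S u+(1-\alpha)\M u$. Thus \eqref{mvp} reads
$\T_\alpha u=u$. It is required to hold at every point of $\Omega$.

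\subsection{Main results}

This is the theorem to be proved.

\begin{thmA}[{Arroyo and Llorente \cite[Theorem 5.1]{AL18}}]
Let $\Omega$ be a bounded domain in a proper geodesic metric measure space with
$\delta$-annular decay. Let $\varrho$ satisfy \eqref{lip} and \eqref{size}, with
$L\ge1$ and $0<\lambda\le\varepsilon\,(\sup_\Omega\sigma)^{1-\beta}$, and
suppose that
\begin{equation}\label{ALcond}
|\alpha|<\frac1L,\qquad 0<\varepsilon<1-L|\alpha|,\qquad
1\le\beta<\frac{\log\frac1{L|\alpha|}}{\log\frac1{1-\varepsilon}},
\end{equation}
the last quotient being $+\infty$ if $\alpha=0$. Then every solution
$u\in C(\overline\Omega)$ of $\T_\alpha u=u$ is locally $\delta$-H\"older
continuous in $\Omega$ (locally Lipschitz, when $\delta=1$).
\end{thmA}

We obtain it in the following explicit form, where
$\osc_\Omega u=\sup_\Omega u-\inf_\Omega u$ and
\begin{equation}\label{const}
\theta=|\alpha|\Big(\frac{L}{(1-\varepsilon)^\beta}\Big)^{\delta},
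\qquad
A=\frac{5(1-\alpha)D_\delta}{1-\theta}\Big(\frac L\lambda\Big)^{\delta}.
\end{equation}

\begin{thmmain}
Assume \eqref{AD}, \eqref{lip}, \eqref{size} and $\theta<1$. Then every bounded
Borel solution of $\T_\alpha u=u$ satisfies
\[
|u(x)-u(y)|\le A\Big(\frac{d(x,y)}{\sigma(x)^\beta}\Big)^{\delta}\osc_\Omega u
\qquad(x,y\in\Omega).
\]
\end{thmmain}

Here $\X$ need not be proper, $\Omega$ need not be bounded and $u$ is not
assumed continuous. The condition $\theta<1$ is implied by \eqref{ALcond}. It is
already implicit in \cite{AL18}, where $\theta$ is the ratio of the final
geometric series, so our contribution lies in the proof and not in the range of
parameters.

\section{Two estimates for $\M$ and $\S$}\label{sec:basic}

In this section we fix $x,y\in\Omega$ and write $h=L\,d(x,y)$, so that
\begin{equation}\label{h}
d(x,y)\le h\qquad\text{and}\qquad|\varrho(x)-\varrho(y)|\le h.
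\end{equation}

\subsection{Estimate for $\M$}

Averages of a bounded function are H\"older continuous; compare
\cite[Lemma 2.3]{AL16} and \cite[Section 3]{AL18}. To see this, we trap both
$B_x$ and $B_y$ between the same two concentric balls.

\begin{lemma}\label{lemM}
If \eqref{AD} holds and $u:\Omega\to[0,1]$ is a Borel function, then
\[
|\M u(x)-\M u(y)|\le5D_\delta\Big(\frac{h}{\varrho(x)}\Big)^{\delta}.
\]
\end{lemma}

\begin{proof}
The left-hand side is at most $1$ and vanishes if $h=0$, so we may assume
$0<2h<\varrho(x)$. Let $U=B(x,\varrho(x)-2h)$ and $V=B(x,\varrho(x)+3h)$. For
$z\in\{x,y\}$ we have $U\subset B_z\subset V$ by \eqref{h}, and therefore
\[
\mu(V)\,\M u(z)-\int_Uu\,d\mu
=\int_{B_z\setminus U}u\,d\mu+\mu(V\setminus B_z)\,\M u(z).
\]
The right-hand side lies between $0$ and $\mu(V\setminus U)$. Subtracting the
identities for $z=x$ and $z=y$, and using \eqref{AD}, we get
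\[
|\M u(x)-\M u(y)|\le\frac{\mu(V\setminus U)}{\mu(V)}
\le D_\delta\Big(\frac{5h}{\varrho(x)}\Big)^{\delta}
\le5D_\delta\Big(\frac{h}{\varrho(x)}\Big)^{\delta}.\qedhere
\]
\end{proof}

\subsection{Estimate for $\S$}

The next argument is that of Le Gruyer and Archer \cite{LA}, also used in
\cite[Section 3.3]{AL18}. What matters for us is that it leaves an additive
constant unchanged.

\begin{lemma}\label{lemS}
Let $u:\Omega\to\R$ be bounded, $a,b\ge0$ and $0<\delta\le1$. If
$|u(\xi)-u(\eta)|\le a+b\,d(\xi,\eta)^\delta$ for all $\xi\in B_x$ and
$\eta\in B_y$, then
\[
|\S u(x)-\S u(y)|\le a+b\,h^\delta.
\]
\end{lemma}

\begin{proof}
Let $s=\varrho(x)-\varrho(y)$, so that $h\pm s\ge0$. If $\xi\in B_x$, then
$d(\xi,y)\le\varrho(y)+h+s$, so a geodesic from $\xi$ to $y$ contains a point of
$B_y$ within distance $h+s$ of $\xi$. Likewise, every $\eta\in B_y$ is within
distance $h-s$ of a point of $B_x$. These two facts give, respectively,
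\[
\sup_{B_x}u-\sup_{B_y}u\le a+b(h+s)^\delta,\qquad
\inf_{B_x}u-\inf_{B_y}u\le a+b(h-s)^\delta.
\]
Averaging and using the concavity of $t\mapsto t^\delta$, we obtain
$\S u(x)-\S u(y)\le a+bh^\delta$. The roles of $x$ and $y$ can be exchanged.
\end{proof}

\section{H\"older continuity of solutions}

\begin{theorem}\label{main}
Assume \eqref{AD}, \eqref{lip}, \eqref{size} and $\theta<1$, with $\theta$ and
$A$ as in \eqref{const}. Then every bounded Borel solution of $\T_\alpha u=u$
satisfies
\begin{equation}\label{est}
|u(x)-u(y)|\le A\Big(\frac{d(x,y)}{\sigma(x)^\beta}\Big)^{\delta}\osc_\Omega u
\qquad(x,y\in\Omega).
\end{equation}
\end{theorem}

\begin{proof}
Note that $|\alpha|\le\theta<1$. We may suppose that $u$ is not constant and,
since the equation is preserved by increasing affine changes of $u$, that
$\inf_\Omega u=0$ and $\sup_\Omega u=1$. Put
\[
F(x,y)=A\Big(\frac{d(x,y)}{\sigma(x)^\beta}\Big)^{\delta},\qquad
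E=\sup_{x,y\in\Omega}\big\{|u(x)-u(y)|-F(x,y)\big\}.
\]
Then $0\le E\le1$, and we must show that $E=0$.

Fix $x,y\in\Omega$. If $\xi\in B_x$, then
$\sigma(\xi)\ge\sigma(x)-\varrho(x)\ge(1-\varepsilon)\sigma(x)$. By the
definition of $E$,
\[
|u(\xi)-u(\eta)|\le
E+\frac{A\,d(\xi,\eta)^\delta}{\big((1-\varepsilon)\sigma(x)\big)^{\beta\delta}}
\qquad(\xi\in B_x,\ \eta\in B_y).
\]
So Lemma~\ref{lemS} and the definition of $\theta$ give
\[
|\alpha|\,|\S u(x)-\S u(y)|\le|\alpha|E+\theta F(x,y).
\]
Since $\varrho(x)\ge\lambda\sigma(x)^\beta$, Lemma~\ref{lemM} and the definition
of $A$ give
\[
(1-\alpha)\,|\M u(x)-\M u(y)|\le(1-\theta)F(x,y).
\]
Adding the last two inequalities and using $u=\T_\alpha u$, we find
\[
|u(x)-u(y)|-F(x,y)\le|\alpha|E.
\]
As $x$ and $y$ were arbitrary, $E\le|\alpha|E$. Hence $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The set $\overline\Omega$ is compact, so $u$ is bounded. The upper bound for
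$\beta$ in \eqref{ALcond} says that $|\alpha|L(1-\varepsilon)^{-\beta}<1$. Since
$L(1-\varepsilon)^{-\beta}\ge1$ and $\delta\le1$, it follows that $\theta<1$. By
\eqref{est}, $u$ is $\delta$-H\"older continuous on each of the open sets
$\{x\in\Omega:\sigma(x)>t\}$, $t>0$, and these sets cover $\Omega$.
\end{proof}

If one accepts a smaller exponent, no relation between $\alpha$ and the radius
function is needed.

\begin{cor}
Assume \eqref{AD}, \eqref{lip}, \eqref{size} and $|\alpha|<1$. Then every
bounded Borel solution of $\T_\alpha u=u$ is locally $\gamma$-H\"older
continuous in $\Omega$ for some $\gamma\in(0,\delta]$.
\end{cor}

\begin{proof}
Choose $\gamma\in(0,\delta]$ so small that
$|\alpha|\big(L(1-\varepsilon)^{-\beta}\big)^\gamma<1$. Inequality \eqref{AD}
remains true with $\gamma$ in place of $\delta$, so Theorem~\ref{main} applies
with this exponent.
\end{proof}

\end{document}
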